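# CP violation at finite temperature for arbitrary masses and neutrino abundances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the CP-violating source of lepton number at fourth order in the neutrino Yukawa couplings, for any ordering of the thermal neutrino masses and with both heavy neutrinos arbitrarily far from equilibrium. The self-energy diagram and all cuts of the vertex diagram are included. The two purely thermal cuts turn out to be collision terms of reactions involving both neutrinos. When both neutrinos can decay, these cuts vanish for equal pseudo-chemical potentials. In kinetic equilibrium we reduce the source, evaluated so far through triple integrals, to single energy integrals over a convergent series of Legendre functions and polylogarithms. We derive reciprocity relations, explicit formulae at low temperature and at threshold, and the triangle singularities of the asymmetry. We also show that in scalar decays the third cut enters the source and the decay asymmetry with opposite signs.

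## 1 Introduction

The lepton asymmetry produced by heavy Majorana neutrinos [1] is controlled by the interference of tree-level and one-loop decay amplitudes [2]. Thermal corrections to this interference were studied in refs. [3, 4], and their correct dependence on the statistical factors was established in refs. [5, 6]. In a plasma the vertex diagram has two additional cuts, both of which cross the internal neutrino line. Garbrecht [7] computed them for massless leptons and scalars with the internal neutrino in equilibrium, and left open the case of two neutrinos out of equilibrium. They also appear in the Kadanoff-Baym treatment of ref. [8].

The most complete evaluation with thermal masses is due to Seller, Szép and Trócsányi, for the decay $N_i\to\phi+L$ in ref. [9] and for $\phi\to N_i+L$ in ref. [10]. There each vertex cut is a triple integral, and the internal neutrino $N_j$ is heavier than $N_i$ and in equilibrium. A formula valid to all orders in the standard model couplings is known for strongly hierarchical masses [11], but the additional cuts are absent in that limit.

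We go beyond these results in three respects. First, we reduce the vertex contribution to a compact formula without using any equilibrium relation. Second, we perform two of the three integrations of ref. [9] as a series with explicit terms, for every mass hierarchy. Third, we derive exact properties of the asymmetry, some of which change how the results of refs. [9, 10] enter the Boltzmann equation.

Section 2 fixes the approximations and the notation. The source is computed in section 3, and its properties are discussed in section 4. We summarize in section 5. Two appendices contain the kinematics and the angular integrals. We use natural units and write $\beta=1/T$ and $\int_k=\int d^4k/(2\pi)^4$.

## 2 CP violating asymmetry

The interaction is $\mathcal L=-\bar LY\tilde\phi N+\text{h.c.}$, and we set $\mathcal K=Y^\dagger Y$. The source $S$ is the rate of change of the total lepton number density in a CP-symmetric state. At order $Y^4$ it is a sum over pairs of neutrinos, so we consider one pair $N_i,N_j$ and define

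$$
g=8m_im_j\,\mathrm{Im}\,\mathcal K_{ij}^2,\qquad G=\frac{\mathrm{Im}\,\mathcal K_{ij}^2}{\mathcal K_{ii}} .\tag{2.1}
$$

Note that $g$ changes sign under $i\leftrightarrow j$.

As in ref. [9], all particles are described by free propagators with thermal masses, and $m_\phi>m_L>0$. The occupation numbers $f$ are homogeneous, isotropic, unpolarized and constant on microscopic time scales. The splitting $|m_i-m_j|$ is large compared with the widths, and coherences between the neutrinos are neglected. After removing the spinor structure, each line is specified by

$$
\rho(k)=2\pi\,\mathrm{sgn}(k^0)\,\delta(k^2-m^2),\qquad
\Delta(k)=\mathcal P\frac1{k^2-m^2},\qquad
\tau(k)=\mathrm{sgn}(k^0)\,(1\pm2f),\tag{2.2}
$$

with the upper sign for bosons. The Wightman functions are $\rho\,(\tau\pm1)/2$ and the retarded propagator is $i\Delta+\rho/2$. In equilibrium $\tau$ equals $\coth(\beta k^0/2)$ for bosons and $\tanh(\beta k^0/2)$ for fermions.

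The following combinations of masses will be needed:

$$
\begin{gathered}
m_\pm^2=m_\phi^2\pm m_L^2,\qquad \kappa=m_i^2+m_j^2-2m_\phi^2,\\
t=2m_+^2-m_i^2-m_j^2,\qquad v=m_-^4-m_i^2m_j^2,\qquad \lambda_i=v-m_i^2t .
\end{gathered}\tag{2.3}
$$

Here $\lambda_i$ is the Källén function of $m_i^2,m_\phi^2,m_L^2$. We set $\chi_i=+1$ if $m_i>m_\phi+m_L$, so that $N_i$ decays, and $\chi_i=-1$ if $m_i<m_\phi-m_L$, so that the scalar decays. In the forbidden window between these two ranges one has $\lambda_i<0$.

In kinetic equilibrium the neutrinos have Fermi-Dirac distributions with pseudo-chemical potentials $\mu_i,\mu_j$. We then define the asymmetry factors through

$$
S=\beta\,(\gamma_i\epsilon_i\mu_i+\gamma_j\epsilon_j\mu_j)+O(\mu^2),\tag{2.4}
$$

where $\gamma_i$ is the tree-level thermal rate of the allowed decay. For $\chi_i=+1$ this $\epsilon_i$ is the quantity computed in ref. [9].

The self-energy contribution is known [6, 9, 10]. For leptons and scalars in equilibrium it reads

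$$
S_\Sigma=-\frac g8\int_{p_i,l,l'}\rho(p_i)\,\delta\tau_i\;\rho(l)\rho(h)\rho(l')\rho(h')\,
(\tau_l+\tau_h)(\tau_{l'}+\tau_{h'})\frac{l\cdot l'}{m_i^2-m_j^2}+(i\leftrightarrow j).\tag{2.5}
$$

The lepton momenta are $l,l'$, the scalar momenta are $h=p_i-l$ and $h'=p_i-l'$, and $\delta\tau_i$ is the deviation of $\tau(p_i)$ from equilibrium. There is no term proportional to $\delta\tau_i\,\delta\tau_j$, because the two neutrino lines carry the same momentum and cannot both be on shell.

## 3 Calculation of the source at finite temperature

### 3.1 The vertex diagram for arbitrary occupation numbers

The vertex contribution comes from the three-loop vacuum diagram in the shape of a tetrahedron. Vertices 1 and 2 are joined by $N_i$, and vertices 3 and 4 by $N_j$. The lepton numbers created at the vertices are $q_1=q_2=1$ and $q_3=q_4=-1$. We route the momenta as

$$
p_i:2\to1,\quad p_j:4\to3,\quad l:1\to4,\quad l':3\to2,\quad h:1\to3,\quad h':4\to2,
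$$

so that $p_i=l+h=l'+h'$ and $p_j=l'-h=l-h'$. The Dirac trace is proportional to $m_im_j\,l\cdot l'$ [9].

Choose a line $e$. Exactly one line shares no vertex with it. We call this line the *pivot* and denote its end points by $A$ and $B$. Shrinking $e$ to a point $O$ leaves a triangle with two doubled sides, whose five lines we orient along $O\to A\to B\to O$. The pivot carries momentum $k$, the lines entering $A$ carry $k_1,k_2$, and those leaving $B$ carry $k_1',k_2'$:

| pivot | line $e$ | $A,B$ | $k_1,k_2$ | $k_1',k_2'$ |
|---|---|---|---|---|
| $N_i$, $k=p_i$ | $p_j$ | $2,1$ | $l',h'$ | $l,h$ |
| $N_j$, $k=p_j$ | $p_i$ | $4,3$ | $l,-h'$ | $l',-h$ |
| $\phi$, $k=h$ | $h'$ | $1,3$ | $p_i,-l$ | $-p_j,l'$ |
| $L$, $k=l$ | $l'$ | $1,4$ | $p_i,-h$ | $p_j,h'$ |

By the symmetry of the diagram, the pivots $h'$ and $l'$ give the same contributions as $h$ and $l$.

We now show that, for arbitrary occupation numbers of all particles,

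$$
S_V=\frac g{32}\sum_{e}\int_{p_i,l,l'}(l\cdot l')\,\Delta_e\;\rho(k)\rho(k_1)\rho(k_2)\rho(k_1')\rho(k_2')\,
\big[q_A\,w\,C'+q_B\,w'\,C\big].\tag{3.1}
$$

The sum runs over the six lines. With $\tau_a=\tau(k_a)$ we have defined

$$
w=\tau_1+\tau_2,\qquad C=1+\tau_1\tau_2-\tau(k)\,w,\tag{3.2}
$$

and similarly for the primed quantities. The factor $C$ is proportional to the gain-minus-loss term of the reaction at vertex $A$, and it vanishes in equilibrium.

By the Heisenberg equation for the lepton number, $S_V$ is a sum of closed-time-path diagrams in which one vertex $a$ sits at the time of measurement and has weight $q_a$. Adding the conjugate diagram, the coefficient of $\mathrm{Im}\,\mathcal K_{ij}^2$ is the imaginary part of the product of propagators, that is, the part odd in the number of factors $\Delta$. The real part is odd under reversal of all momenta and integrates to zero. The steps below are carried out at fixed spatial momenta, so they do not depend on the ultraviolet regulator.

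**Terms cubic in $\tau$.** In the Keldysh basis (see e.g. ref. [12]) each line is either retarded or equal to $\rho\tau/2$. The measured vertex emits no retarded line, while each other vertex emits one or three. Hence the integrand contains either three factors $\tau$ or one.

In the first case the three retarded lines form a spanning tree directed towards $a$, since closed retarded loops vanish. This is the real-time analogue of Gaudin's decomposition [13]. Each line of the tree gives $i\Delta\pm\rho/2$, with the plus sign if its momentum flows towards $a$. The term $\Delta^3$ does not depend on $a$ and cancels because $\sum_aq_a=0$.

What remains are the terms $\Delta_e\rho\rho$. After shrinking $e$, the two lines carrying $\rho$ form a path through $O$, $A$ and $B$. The product of their signs is $-1$ if $a$ is at the middle point of the path and $+1$ otherwise. The sum over $a$ therefore gives $-2$ times the charge of the middle point, where $q_O=-q_A-q_B$. Summing over the eight trees that contain $e$, we find the statistical factor

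$$
q_O\,\tau(k)\,w\,w'+q_A\,w\,\tau_1'\tau_2'+q_B\,w'\,\tau_1\tau_2 ,\tag{3.3}
$$

with a coefficient common to all six lines. This is the cubic part of the bracket in eq. (3.1).

**Terms linear in $\tau$.** Insert the spectral representation of each propagator and hold the six spectral frequencies fixed. Both the exact integrand and that of eq. (3.1) are then polynomials in six numbers $\tau_e$, which may be treated as independent variables. By the previous step, their difference is a linear form in these numbers.

Consider any time ordering of the vertices. The contour ordering of two vertices is determined by the branch $s=\pm1$ of the earlier one. The earliest vertex, with its three lines oriented outwards, thus supplies the factor

$$
\sum_{s=\pm1}s\prod_{b=1}^3(\tau_b+s)=2\,(1+\tau_1\tau_2+\tau_1\tau_3+\tau_2\tau_3),
$$

which is $2C$ for that vertex. Hence the exact integrand vanishes whenever $C=0$ at all four vertices, and so does the integrand of eq. (3.1).

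These four conditions are solved by $\tau_e=\coth\alpha_e$, where $\alpha_e$ is any flow conserved at the vertices. The six $\alpha_e$ are pairwise non-proportional linear forms in three free parameters. The functions $\coth\alpha_e$ then have poles on six different planes and are linearly independent. The difference of the two integrands must therefore vanish identically.

This proves eq. (3.1) up to a numerical constant that does not depend on the state. We fix the constant by the vacuum asymmetry, see eq. (3.12).

As a check, let only $N_i$ deviate from equilibrium. Then eq. (3.1) becomes

$$
\begin{aligned}
S_V=-\frac g{16}\int_{p_i,l,l'}&\rho(p_i)\,\delta\tau_i\,\rho(l)\rho(h)(\tau_l+\tau_h)\,(l\cdot l')
\Big[\rho(l')\rho(h')(\tau_{l'}+\tau_{h'})\Delta(p_j)\\
&+\rho(l')\rho(p_j)(\tau_j-\tau_{l'})\Delta(h')+\rho(h')\rho(p_j)(\tau_j+\tau_{h'})\Delta(l')\Big].
\end{aligned}\tag{3.4}
$$

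The three terms reproduce the first, second and third cuts of the causal vertex function of ref. [9]. They correspond to the pivots $N_i$, $\phi$ and $L$, respectively.

### 3.2 The thermal cuts as collision terms

We write $S=S_{N_i}+S_{N_j}+S_\phi+S_L$ according to the pivot, and include eq. (2.5) in the first two terms. Momentum conservation gives

$$
2\,l\cdot l'=p_i^2+p_j^2-h^2-h'^2 .
$$

This is an identity for the integrand, so it holds at any temperature. It shows that $(l\cdot l')\Delta_e$ depends only on the virtuality $\sigma=(k_1-k_2')^2$ of the line $e$. The resulting kernels are

$$
\begin{gathered}
F_{N_i}=\frac12\Big[\frac\kappa{\sigma-m_j^2}+1\Big]+\frac{2\,l\cdot l'}{m_i^2-m_j^2},\\
F_\phi=\frac12\Big[\frac\kappa{\sigma-m_\phi^2}-1\Big],\qquad
F_L=\frac12\,\frac\kappa{\sigma-m_L^2},
\end{gathered}\tag{3.5}
$$

where the last term of $F_{N_i}$ is the self-energy and principal values are understood.

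For the pivots $\phi$ and $L$ one has $q_A=-q_B=1$. The occupation number of the pivot then cancels:

$$
wC'-w'C=\tfrac12\Big[(\tau_1+1)(\tau_2+1)(\tau_1'-1)(\tau_2'-1)-(\tau_1-1)(\tau_2-1)(\tau_1'+1)(\tau_2'+1)\Big].\tag{3.6}
$$

This is the gain-minus-loss term of a reaction among the other four on-shell particles. For example, for $\chi_i=\chi_j=+1$,

$$
\begin{aligned}
S_\phi&=-g\int d\Pi_\phi\,d\Phi\,d\Phi'\,F_\phi\,
\big[f_if_L'(1-f_j)(1-f_L)-f_jf_L(1-f_i)(1-f_L')\big],\\
S_L&=+g\int d\Pi_L\,d\Phi\,d\Phi'\,F_L\,
\big[f_if_\phi'(1-f_j)(1+f_\phi)-f_jf_\phi(1-f_i)(1+f_\phi')\big].
\end{aligned}\tag{3.7}
$$

Here $d\Pi$ is the invariant phase-space measure of the pivot, $d\Phi=|\rho(k_1)\rho(k_2)|\,d^4k_1/(2\pi)^4$, and $d\Phi'$ is its primed counterpart.

Thus the second and third cuts describe the conversions $N_iL\leftrightarrow N_jL$ and $N_i\phi\leftrightarrow N_j\phi$. For $\chi_i\ne\chi_j$ the third cut describes the annihilation $N_iN_j\leftrightarrow\phi\bar\phi$ instead. Eqs. (3.1) and (3.7) solve the problem left open in ref. [7].

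### 3.3 Reduction to a single integral

From now on the leptons and scalars are in equilibrium and the neutrinos are in kinetic equilibrium. Let $X$ be the pivot, $E=k^0>0$ its energy and $\tau_X(E)$ its equilibrium statistical function. The addition theorems of the hyperbolic functions give $1+\tau_1\tau_2=w\,\tau_X(E-\nu)$, where $\nu$ is the chemical potential carried by $k_1$ and $k_2$, counted with the sign of the energy. For a neutrino pivot, $C=-w\,\delta\tau_i$. All contributions then take the same form,

$$
S_X=\frac g8\int d\Pi_X\,\big[\tau_X(E-\nu')-\tau_X(E-\nu)\big]\;\eta_X\!\int d\Phi\,d\Phi'\,F_X\,w\,w' .\tag{3.8}
$$

The sign $\eta_X$ and the chemical potentials follow from appendix A:

| $X$ | $\eta_X$ | $\nu$ | $\nu'$ | $z_X$ |
|---|---|---|---|---|
| $N_i$ | $1$ | $\mu_i$ | $0$ | $(v+m_i^2t)/\lambda_i$ |
| $\phi$ | $\chi_i\chi_j$ | $\mu_i$ | $\mu_j$ | $-(v+m_-^2t)/\sqrt{\lambda_i\lambda_j}$ |
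| $L$ | $1$ | $\chi_i\mu_i$ | $\chi_j\mu_j$ | $-(v-m_-^2t)/\sqrt{\lambda_i\lambda_j}$ |

The term $S_{N_j}$ is obtained from $S_{N_i}$ by $i\leftrightarrow j$. If $N_i$ lies in the forbidden window, then $S_{N_i}=S_\phi=S_L=0$, and similarly for $N_j$.

In the rest frame of the pivot, let $\hat{\mathbf k}$ and $\hat{\mathbf k}'$ be the directions of $k_1$ and $k_1'$. The kernel depends only on $c=\hat{\mathbf k}\cdot\hat{\mathbf k}'$, and its denominator is proportional to $z_X-c$. The factor $w$ depends only on the cosine $x$ of the angle between $\hat{\mathbf k}$ and the boost axis, and likewise for $w'$.

We therefore use the Legendre expansion familiar from collision integrals (see e.g. ref. [14]), with moments $w_n=\frac12\int_{-1}^1dx\,P_n(x)\,w(x)$. By the addition theorem, the average over both directions is

$$
\Big\langle\frac{w\,w'}{z-c}\Big\rangle=\sum_{n=0}^\infty(2n+1)\,Q_n(z)\,w_nw_n',\qquad
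Q_n(z)=\frac12\,\mathcal P\!\!\int_{-1}^1\frac{P_n(c)\,dc}{z-c}.
$$

Inserting eqs. (A.1) and (A.2) into eq. (3.8), we obtain

$$
\boxed{\;S_X=\frac{g\,\eta_X}{2048\pi^4m_X^2}\int_{m_X}^\infty\! dE\,\sqrt{E^2-m_X^2}\,
\big[\tau_X(E-\nu')-\tau_X(E-\nu)\big]\Big\{\kappa\sum_{n=0}^\infty(2n+1)Q_n(z_X)\,w_nw_n'+R_X\Big\}\;}\tag{3.9}
$$

The polynomial parts of the kernels give

$$
\begin{gathered}
R_L=0,\qquad R_\phi=-\frac{\sqrt{\lambda_i\lambda_j}}{2m_\phi^2}\,w_0w_0',\\
R_{N_i}=\frac{\lambda_i}{2m_i^2}\Big[w_0^2+\frac{(m_i^2-m_-^2)^2w_0^2-\lambda_iw_1^2}{m_i^2\,(m_i^2-m_j^2)}\Big].
\end{gathered}\tag{3.10}
$$

Each moment $w_n$ is a finite sum of polylogarithms, given in appendix B. The series converges for every $z_X\ne\pm1$, and appendix B bounds its remainder for $|z_X|>1$. Eq. (3.9) is exact in $\mu_i$ and $\mu_j$ and needs no splitting of the integration domain.

With the moment $w_0$ of the pivot $N_i$, the tree-level rate is

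$$
\gamma_i=\frac{\mathcal K_{ii}\,|m_i^2-m_-^2|\sqrt{\lambda_i}}{16\pi^3m_i^2}\int_{m_i}^\infty dE\,\sqrt{E^2-m_i^2}\;f_{\rm F}(E)\,[1-f_{\rm F}(E)]\,w_0 ,\tag{3.11}
$$

where $f_{\rm F}$ is the Fermi-Dirac distribution.

In vacuum with massless leptons and scalars one has $w=2$ and $z_{N_i}=-1-2r$, where $r=m_j^2/m_i^2$. Only $n=0$ contributes, and

$$
\epsilon_i=\frac{G}{8\pi}\sqrt r\,\Big[\frac1{1-r}+1-(1+r)\ln\frac{1+r}{r}\Big].\tag{3.12}
$$

This is the known result [2], which fixes the constant in eq. (3.1).

## 4 Results and discussion

### 4.1 Reciprocity and signs

We expand eq. (3.8) to first order in the chemical potentials and use the invariant measure (A.4). The hyperbolic functions of the pivot cancel in the product $ww'\,d\tau_X/dE$, which leaves

$$
I_X=\frac1{1024\pi^5}\,\mathcal P\!\!\int d\sigma\,F_X(\sigma)\int\frac{d^3u}{u^0}\,W_X,\qquad
W_X=\prod_{p=k_1,k_2,k_1',k_2'}\frac1{\big|e^{\beta u\cdot p/2}\mp e^{-\beta u\cdot p/2}\big|}.\tag{4.1}
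$$

Here $u$ is the four-velocity of the plasma, and the upper sign applies to bosons. Collecting the signs of the energies from appendix A, we find

$$
\gamma_i\epsilon_i=g\,\big[I_{N_i}-\chi_i\chi_jI_\phi+\chi_jI_L\big],\qquad
\gamma_j\epsilon_j=-g\,\big[I_{N_j}-\chi_i\chi_jI_\phi+\chi_iI_L\big].\tag{4.2}
$$

The same two integrals $I_\phi$ and $I_L$ appear for both neutrinos. Hence the purely thermal cuts obey the reciprocity relations

$$
\gamma_i\epsilon_i^{(2)}=-\gamma_j\epsilon_j^{(2)},\qquad
\gamma_i\epsilon_i^{(3)}=-\chi_i\chi_j\,\gamma_j\epsilon_j^{(3)},\tag{4.3}
$$

where the superscript labels the cut.

For $\chi_i=\chi_j$ these cuts thus respond only to $\mu_i-\mu_j$. By eq. (3.8) they vanish at $\mu_i=\mu_j$ even far from equilibrium, and in particular when both neutrino abundances are zero. Refs. [9, 10] found these cuts to be important for similar masses. That conclusion depends on the two neutrinos departing from equilibrium by different amounts.

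Since $W_X>0$, the signs are decided by the kernels. For $\chi_i=\chi_j$ the denominators have the fixed signs given below eq. (A.3). The numerator $l\cdot l'$ is positive for the pivot $N_i$, negative for $\phi$, and has the sign of $\chi_i$ for $L$. At every temperature the contributions to $\epsilon_i/G$ therefore have the following signs:

| | self-energy | cut 1 | cut 2 | cut 3 |
|---|---|---|---|---|
| $\chi_i=\chi_j=+1$ | $\mathrm{sgn}(m_i-m_j)$ | $-$ | $+$ | $+$ |
| $\chi_i=\chi_j=-1$ | $\mathrm{sgn}(m_i-m_j)$ | $+$ | $-$ | $+$ |

### 4.2 The third cut in scalar decays

Eq. (3.4) holds without change when the scalar decays. In contrast, eq. (9) of ref. [10] reverses the sign of the third cut on passing from $N_i\to\phi+L$ to $\phi\to N_i+L$. The reversal belongs to the difference between the rates of the decay and its CP conjugate. It must not be made in the coefficient of $\mu_i$ in the source.

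The distinction can be checked in the dilute limit using unitarity [15]. Three on-shell states $a,b,c$ connected in a cycle have the same rate asymmetry $J$ for $a\to b$, $b\to c$ and $c\to a$. If their statistical weights are $p_a,p_b,p_c$ and their lepton numbers are $L_a,L_b,L_c$, the source is

$$
J\sum_{\rm cyclic}(p_a+p_b)(L_b-L_a).
$$

Take $\chi_i=\chi_j=-1$, and let $a\to b$ be the decay $\phi\to N_i+L$. For the pivot $\phi$ the states are $(\phi,\;N_iL,\;N_jL)$ and the source is $J(p_b-p_c)$. For the pivot $L$ they are $(\phi N_j,\;N_iLN_j,\;N_i\phi)$ and the source is $J(p_a-p_c)$. An excess of $N_i$ multiplies $+J$ in the first case and $-J$ in the second, which confirms the relative sign.

### 4.3 Low temperature and threshold

Let $m_L$ and $m_\phi$ be proportional to $T$, and let $T\ll m_i,m_j$, with either ordering of the neutrino masses. For the pivots $\phi$ and $L$ one has $W_X=e^{-\beta u\cdot V}\prod(1\pm f)$, where $V$ is the total momentum of the conversion process and $V^2=\sigma$. The exponential gives

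$$
\int\frac{d^3u}{u^0}\,e^{-\beta u\cdot V}=\frac{4\pi T}{\sqrt\sigma}\,K_1(\sqrt\sigma/T).
$$

The factor $\prod(1\pm f)$ differs from 1 by at most a constant times $\sum_pe^{-\beta u\cdot p}$, summed over the four particles. Each such term replaces $V$ by $V+p$. This raises $V^2$ by at least $\min(m_i^2,m_j^2)-O(T^2)$, so the correction is exponentially small.

By eqs. (A.2) and (A.3), both $\sigma$ integrals start at $m_i^2+m_j^2+O(T^2)$, and their upper limits grow as $T^{-2}$. In the sum of the two cuts the poles of the kernels cancel, $F_L-F_\phi=\frac12+O(T^2/\sigma)$, so the integral is elementary. Dividing by $\gamma_i\simeq\mathcal K_{ii}m_i^3TK_1(m_i/T)/(8\pi^3)$, we get

$$
\epsilon_i^{(2)}+\epsilon_i^{(3)}=\frac{G}{4\pi}\,\frac{m_jT}{m_i^2}\,
\frac{K_0\Big(\sqrt{m_i^2+m_j^2}\,/T\Big)}{K_1(m_i/T)}\,\Big[1+O\Big(\frac T{m_{i,j}}\Big)\Big].\tag{4.4}
$$

The suppression is thus $\exp[-(\sqrt{m_i^2+m_j^2}-m_i)/T]$, which is weaker than the estimate $\exp(-m_j/T)$ of refs. [9, 10]. For their benchmark $m_j=1.1\,m_i$, the exponent is $0.49\,m_i/T$ rather than $1.1\,m_i/T$.

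Next, let $m_j>m_i$ and consider the temperature $T_1$ at which $m_i=m_\phi+m_L$. As $\lambda_i\to0$, eq. (A.1) shows that $S_{N_i}=O(\lambda_i)$, while $S_\phi$, $S_L$ and $\gamma_i$ are $O(\sqrt{\lambda_i})$. The source is therefore continuous at $T_1$. The finite edge value of $\epsilon_i$ found in ref. [9] is the ratio of two vanishing quantities.

At threshold $p_i$, $l$ and $h$ are parallel and only $n=0$ contributes. The range of $\sigma$ shrinks to the point $\sigma-m_X^2=m_i[m_j^2-(m_\phi-m_L)^2]/m_X$ for $X=\phi,L$. This gives

$$
\epsilon_i(T_1)=\frac{G\,m_j}{32\pi m_i}\sqrt{\frac{m_j^2-m_i^2}{m_j^2-(m_\phi-m_L)^2}}\;
\Big\langle\frac{m_j^2-m_+^2}{m_\phi^2}\,w'_{0,\phi}-\frac{\kappa}{m_L^2}\,w'_{0,L}\Big\rangle_y .\tag{4.5}
$$

The moment $w'_{0,X}$ of the pivot $X$ contains only logarithms and is evaluated at $E=m_Xy$. The average is over $y\ge1$ with the weight

$$
\frac{\sqrt{y^2-1}}{\cosh(\beta m_iy/2)\,\cosh(\beta m_Ly/2)\,\sinh(\beta m_\phi y/2)} .
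$$

Since $w'_{0,\phi}>0$ and $w'_{0,L}<0$, we have $\epsilon_i(T_1)/G>0$. At low temperature $\epsilon_i/G$ tends to the negative value given by eq. (3.12). As $\epsilon_i$ is continuous in between, the asymmetry of the lighter neutrino always changes sign at some temperature below $T_1$.

### 4.4 Triangle singularities

By eq. (A.3), $z_X=\pm1$ occurs only on the surfaces $t=0$ and $v=0$. These are the Landau singularities [16] of the diagram. Away from the thresholds they are reached only when $\chi_i\chi_j=-1$, that is, when the heavier neutrino decays and the lighter one is produced in scalar decays.

The $u$ integral in eq. (4.1) is smooth in $c$ and in the masses. Subtracting its value at the end point $c=\pm1$ that is approached by the pole, we obtain

$$
I_X=-\mathrm{sgn}(z_X)\,\frac{\kappa\,\ln|tv|}{2048\pi^5}\int\frac{d^3u}{u^0}\,W_X+\text{continuous terms}.\tag{4.6}
$$

Thus, for $\kappa\neq0$, every cut diverges on both surfaces.

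At the singular point all six lines are on shell. The three cuts then involve the same momenta, up to a Lorentz transformation and an overall sign. Momentum conservation implies

$$
\cosh\tfrac{\beta p_i^0}2\cosh\tfrac{\beta p_j^0}2=\cosh\tfrac{\beta l^0}2\cosh\tfrac{\beta l'^0}2+\sinh\tfrac{\beta h^0}2\sinh\tfrac{\beta h'^0}2 .
$$

Both $h^0$ and $h'^0$ have the sign of $p_i^0$, so the last term is positive. Dividing by the product of all six hyperbolic functions, we find

$$
W_{N_i}=W_\phi+W_L .\tag{4.7}
$$

On $t=0$ one has $v=\lambda_i>0$, so that $(z_{N_i},z_\phi,z_L)=(1,-1,-1)$. On $v=0$ one has $t=-\lambda_i/m_i^2<0$, so that $(z_{N_i},z_\phi,z_L)=(-1,1,-1)$. Combining eqs. (4.2), (4.6) and (4.7), the singular part of the asymmetry is

$$
\gamma_i\epsilon_i\big|_{\rm sing}=\frac{g\,\kappa}{2048\pi^5}\Big[(1+\chi_j)\ln|v|-(1-\chi_j)\ln|t|\Big]\int\frac{d^3u}{u^0}\,W_L ,\tag{4.8}
$$

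where $W_L$ is evaluated on the surface in question.

For each neutrino, the divergences of the three cuts therefore cancel exactly on one surface and survive on the other. The asymmetry of the lighter neutrino diverges at $m_im_j=m_\phi^2-m_L^2$. That of the heavier one diverges at $m_i^2+m_j^2=2(m_\phi^2+m_L^2)$. The surviving logarithms are purely thermal, and they are integrable in the temperature.

For constant neutrino masses and $m_{\phi,L}\propto T$, both surfaces are crossed whenever the regime $\chi_i\chi_j=-1$ occurs. The first is crossed at the geometric mean of the two threshold temperatures that bound this regime.

## 5 Summary and outlook

We derived the vertex contribution to the lepton number source for arbitrary occupation numbers, eq. (3.1). In kinetic equilibrium we reduced the complete source at order $Y^4$ to the single integrals of eq. (3.9), valid for every mass hierarchy. The purely thermal cuts are collision terms shared by the two neutrinos, so a Boltzmann equation that contains them should follow both abundances. We obtained their low-temperature and threshold forms, determined the sign of the third cut in scalar decays, and located the triangle singularities of the asymmetry.

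Our results share the quasiparticle approximation of ref. [9]. They do not include flavor effects, coherences between the neutrinos, or scatterings mediated by gauge and top Yukawa interactions. In particular, we have not computed the asymmetry inside the forbidden window, where such scatterings dominate and multiple soft scattering has to be resummed [17]. The derivation of eq. (3.1) does not use the on-shell form of the spectral functions, so it may serve as a starting point for that calculation.

## A Kinematics in the rest frame of the pivot

Let $k_1$ and $k_2$ have masses $m_1$ and $m_2$. In the rest frame of $k$ their energies and the modulus of their three-momentum are

$$
e_{1,2}=\frac{m_X^2\pm(m_1^2-m_2^2)}{2m_X},\qquad k_*=\frac{\sqrt\lambda}{2m_X}.
$$

For the pivot $N_i$ one has $\lambda=\lambda'=\lambda_i$, and for the pivots $\phi$ and $L$ one has $\lambda=\lambda_i$ and $\lambda'=\lambda_j$.

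The signs of $(e_1,e_2)$ are $(\chi_i,+)$ for the pivot $N_i$, $(+,-\chi_i)$ for $\phi$, and $(\chi_i,-\chi_i)$ for $L$. The primed energies have the same signs, with $\chi_j$ replacing $\chi_i$ for the last two pivots. This gives $\eta_X=\mathrm{sgn}(e_1e_2e_1'e_2')$ and the chemical potentials listed in section 3.3.

Integrating the delta functions yields

$$
d\Pi_X\,d\Phi\,d\Phi'=\frac{\sqrt{E^2-m_X^2}\,dE}{4\pi^2}\;\frac{\sqrt{\lambda\lambda'}}{64\pi^2m_X^4}\;\frac{d\Omega}{4\pi}\frac{d\Omega'}{4\pi}.\tag{A.1}
$$

From $\sigma=m_1^2+m_2'^2-2e_1e_2'-2k_*k_*'c$, the denominator of the line $e$ with mass $m_e$ is

$$
\sigma-m_e^2=\frac{\sqrt{\lambda\lambda'}}{2m_X^2}\,(z_X-c),\tag{A.2}
$$

with $z_X$ as in section 3.3. For the pivot $N_i$ we also have $l\cdot l'=e_1^2-k_*^2c$, which gives the self-energy term in eq. (3.10).

Using $\lambda_i\lambda_j=v^2-2m_+^2tv+m_-^4t^2$, one finds for all pivots

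$$
z_X^2-1=\frac{4m_X^2\,t\,v}{\lambda\lambda'} .\tag{A.3}
$$

For $\chi_i=\chi_j=+1$ both $t$ and $v$ are negative, so $z_{N_i}<-1$ and $z_\phi>1$. For $\chi_i=\chi_j=-1$ both are positive, so $z_{N_i}>1$ and $z_\phi<-1$. In either case $z_L>1$, because

$$
-(v-m_-^2t)=(m_i^2-m_-^2)(m_j^2-m_-^2)+4m_L^2m_-^2>0 .
$$

Instead of moving the pivot through the plasma, we may hold the pivot at rest and integrate over the plasma velocity, with $d\Pi_X=m_X^2\,d^3u/(16\pi^3u^0)$. Only the relative angle of $\hat{\mathbf k}$ and $\hat{\mathbf k}'$ then matters. Trading it for $\sigma$ gives a measure that is the same for all pivots,

$$
d\Pi_X\,d\Phi\,d\Phi'\;\to\;\frac1{1024\pi^5}\,d\sigma\,\frac{d^3u}{u^0}.\tag{A.4}
$$

## B Legendre moments and convergence

In the plasma frame the energies of $k_1$ and $k_2$ are

$$
\omega_{1,2}=\frac{E\,e_{1,2}\pm\sqrt{E^2-m_X^2}\;k_*\,x}{m_X}.
$$

Each has the form $\bar\omega+d\,x$ and keeps the fixed sign $s=\mathrm{sgn}\,\bar\omega$ on $[-1,1]$. Let $\zeta=1$ for bosons and $\zeta=-1$ for fermions, and set $b=\beta(|\bar\omega|-\mu)$ and $\xi=s\beta d$, where $\mu$ is the chemical potential of the particle. Then

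$$
\tau=s\,\big[1+2\,\mathrm{Li}_0(\zeta e^{-b-\xi x})\big].
$$

We integrate by parts $n+1$ times, using $P_n^{(a)}(1)=(n+a)!/[2^aa!(n-a)!]$. The result is

$$
\frac12\int_{-1}^1dx\,P_n\,\tau=s\,\delta_{n0}+2s\sum_{a=0}^n\frac{(n+a)!}{a!\,(n-a)!}\,
\frac{(-1)^{n+a}\,\mathrm{Li}_{a+1}(\zeta e^{-b+\xi})-\mathrm{Li}_{a+1}(\zeta e^{-b-\xi})}{(2\xi)^{a+1}} .\tag{B.1}
$$

The moment $w_n$ is the sum of this expression for $k_1$ and for $k_2$.

At fixed $E$ the function $w(x)$ is analytic near $[-1,1]$, so its moments decrease geometrically. This justifies integrating the Legendre series term by term, also under the principal value. For $|z|<1$ the functions $Q_n(z)$ are bounded in $n$ [18], and the series in eq. (3.9) converges absolutely.

For $|z|>1$, Heine's integral [18],

$$
|Q_n(z)|=\int_0^\infty d\theta\,\big(|z|+\sqrt{z^2-1}\cosh\theta\big)^{-n-1},
$$

gives $|Q_n(z)|\le|Q_0(z)|\,\varrho^{-n}$ with $\varrho=|z|+\sqrt{z^2-1}$. The Cauchy-Schwarz inequality then bounds the remainder:

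$$
\Big|\sum_{n\ge N}(2n+1)\,Q_n(z)\,w_nw_n'\Big|\le|Q_0(z)|\,\varrho^{-N}\,\|w\|\,\|w'\|,\qquad
\|w\|^2=\frac12\int_{-1}^1dx\,w^2 .\tag{B.2}
$$

The rate $\varrho$ depends only on the masses, and the norms are bounded in $E$. The bound may therefore be used under the energy integral. By eq. (A.3) it applies whenever $tv>0$, and in particular whenever $\chi_i=\chi_j$.
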